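\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Uniformly accurate integration of planar systems\\ without structural assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every polynomial differential equation in the plane can be integrated at a cost which is polynomial in the degree and in the \textit{logarithms} of the stiffness, of the final time and of the inverse tolerance, the error being measured by the defect. No normal hyperbolicity, scale separation or genericity is assumed, so that folds, canards and fast oscillations are handled by a single method. For analytic slow-fast systems the cost can be made independent of the small parameter. For well-conditioned problems, which include the van der Pol equation, the polylogarithmic cost also holds for the global error. In dimension three the same task is PSPACE-hard. Unless $\mathrm{P}=\mathrm{PSPACE}$, two is therefore the largest dimension in which such a result can hold without assumptions on the dynamics.
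\end{abstract}

\section{Introduction}

This article deals with initial value problems in the plane,
\begin{equation}\label{eq:ivp}
\dot u=F(u),\qquad u(0)=u_0,\qquad 0\le t\le T,
\end{equation}
where $F$ is a polynomial vector field of degree $m$ with coefficients bounded by $K$. Both $K$ and $T$ may be very large. The leading example is the slow-fast system
\begin{equation}\label{eq:sf}
\dot x=a(x,z),\qquad \eps\dot z=b(x,z),\qquad \eps\in(0,1],
\end{equation}
for which $K$ is of size $1/\eps$. The van der Pol and FitzHugh--Nagumo equations are of this form. Problem~\eqref{eq:ivp} also covers Robertson's reaction (once mass conservation is used), predator-prey models with several time scales, and weakly perturbed oscillators over long times.

A method is \textit{uniformly accurate} when the work needed to reach a given tolerance does not grow with the stiffness. Chartier, Lemou and Tr\'emant~\cite{CLT20} obtained this property, at any fixed order and in any dimension, for systems $\dot u=-\Lambda u/\eps+f(u)$ in which $\Lambda$ is diagonal with non-negative integer entries. Related results exist for periodic fast dynamics~\cite{CLMV20} and for linear relaxation systems~\cite{HS21}. All of them prescribe the fast dynamics in advance. When the stiff term is nonlinear, the classical error analysis~\cite[Chapter~VI]{HW96} requires $\partial_zb\le-c<0$ along the solution, a condition which the van der Pol equation violates at every jump. Near such points the flow is described by a blow-up adapted to each type of singularity~\cite{KS01}, and discretisations have been analysed for time-steps which resolve the fast scale~\cite{EKPS19,Lu26}.

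Another approach is to assume nothing about the dynamics and to bound the complexity of the problem directly. Taylor methods of variable order then have a cost which is polynomial in the number of digits required, but also in $KT$~\cite{PG16}. This is exponential in the number of digits of $K$ and $T$. For planar fields given by circuits with sign gates, finding an approximate cycle is even PSPACE-complete~\cite{PV15}. It is thus natural to ask whether uniform accuracy is a privilege of a few structured classes, or whether stiffness can always be overcome.

We answer this question in the plane. Call \textit{$\delta$-solution} of~\eqref{eq:ivp} a Lipschitz path $v$ such that
\begin{equation}\label{eq:defect}
v(0)=u_0,\qquad |\dot v-F(v)|\le\delta\quad\text{almost everywhere.}
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that for \textit{every} planar polynomial field, a $\delta$-solution can be followed up to time $T$, or until it leaves a prescribed square, in at most
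\begin{equation}\label{eq:cost}
\big(m+\log K+\log T+\log(1/\delta)\big)^C
\end{equation}
bit operations, where $C$ is an absolute constant. The convergence is thus faster than any fixed order, and neither the number of time scales nor the number of oscillations matters.

Three further results complete this one. For any analytic system~\eqref{eq:sf}, defects smaller than $\delta$ in both equations are obtained on $[0,1]$ at a cost $\log(1/\delta)^{\bigO(1)}$ which is \textit{independent of $\eps$} (Theorem~\ref{thm:ua}). The global error is controlled at the price of the logarithm of a condition number, and the solution of the van der Pol equation at time $T$ is computed with error $\delta$ in $\log(T/\eps\delta)^{\bigO(1)}$ operations (Propositions~\ref{prop:global} and~\ref{prop:vdp}). Finally, in dimension three a cost of the form~\eqref{eq:cost} would imply $\mathrm P=\mathrm{PSPACE}$ (Theorem~\ref{thm:hard}).

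The use of the defect cannot be avoided in general. For $\eps\dot z=z-z^3$, the value $z(1)$ depends on about $1/\eps$ digits of $z(0)$, which a fast method cannot even read. We also point out that our results are complexity bounds: the exponent $C$ is large, and the method has not been implemented.

The proof rests on two facts. First, the phase plane can be covered by few cells in each of which the equation is \textit{almost linear}. The only stiff case left is then a relaxation problem of the kind studied in~\cite{CLT20}. Second, a planar orbit changes its itinerary through these cells only a few times, however many revolutions it makes.

Several ingredients have earlier sources. Covers by a logarithmic number of analytic charts, built around the roots of polynomials, go back to Yomdin~\cite{Yom08} and were developed by Binyamini and Novikov~\cite{BN19}. We prove the effective version that we need. Our slow curves are a form of the bounded derivative principle~\cite{Kre79,GKKZ05}, and Taylor truncations in the same spirit have been proposed by J.~van der Hoeven for semilinear stiff problems. Skipping revolutions by extrapolation is the idea of multi-revolution methods~\cite{Pet81,CMMV14}. The hardness result adapts Moore's simulation of Turing machines by flows~\cite{Moo91}; see~\cite{CMP21} for robust simulations of space-bounded machines.

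The article proceeds as follows. In Section~\ref{sec:cells} we construct the cells and classify them. In Section~\ref{sec:method} we define the method and prove the bound~\eqref{eq:cost}. Section~\ref{sec:appl} contains the applications to slow-fast systems, and Section~\ref{sec:three} treats dimension three.

\section{Derivation of local models with a bound on their number}\label{sec:cells}

Subsection~\ref{sub:def} fixes the setting and the way sizes are measured. In Subsection~\ref{sub:flat} we cover a square by cells on which given polynomials are almost constant. In Subsection~\ref{sub:dec} we apply this to two polynomials attached to $F$, and obtain only two types of local dynamics.

\subsection{Definitions and assumptions}\label{sub:def}

We write $\Q_r=[-r,r]^2$, $D(c,r)$ for the closed complex disc, and $\DD_r=D(0,r)$. We fix $R=300$. For an interval $I=[c-r,c+r]$, of centre $c$ and radius $r$, we set $kI=[c-kr,c+kr]$ and $I^*=D(c,Rr)$.

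\begin{assumption}\label{ass}
The field $F=(F_1,F_2)$ is a real polynomial in $u=(x,z)$, of degree at most $m$, with coefficients bounded by $K\ge2$. Moreover $u_0\in\Q_1$, $T\ge1$ and $0<\delta\le1/2$. Real data are accessed through their binary digits. We set
$$\ell=m+\log_2(KT/\delta).$$
\end{assumption}

It is convenient to allow jumps. A \textit{chain} is a piecewise $C^1$ path $v$ with finitely many jumps and values in $\Q_{5/2}$. Its \textit{total defect} is
$$\mathcal D=|v(0)-u_0|+\int|\dot v-F(v)|\,\D t+\sum|\text{jumps}|.$$
Let $L\ge1$ bound $F$ and $F'$ on $\Q_3$, with $\log L=\bigO(\ell)$. If $\mathcal D\le1/2$, then
\begin{equation}\label{eq:smooth}
\tilde v(t)=u_0+\int_0^tF(v(s))\,\D s
\end{equation}
stays within $\mathcal D$ of $v$ and is an $L\mathcal D$-solution. It therefore suffices to produce chains whose total defect is a small multiple of $\delta/L$. Rounding the data to $\bigO(\ell)$ digits changes the total defect by less than that, so from now on the data are dyadic numbers of this length.

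A quantity is \textit{polynomially bounded} if it is at most $\ell^C$, and \textit{moderate} if it is at most $\exp(\ell^C)$. A product of polynomially many moderate numbers is moderate. In each statement the exponents in the conclusion depend only, and effectively, on those in the hypotheses. The construction has a fixed number of stages, so all exponents are in the end absolute.

A polynomial in one or two variables is \textit{tame} if it has (Gaussian) rational coefficients, and its degree and the length of its coefficients are polynomially bounded. A holomorphic function on a disc or bidisc is \textit{tame} if it is moderate and can be evaluated to $n$ digits in $(n+\ell)^C$ operations. Its Taylor coefficients are then given by the discretised Cauchy formula. On a disc smaller by a fixed factor, its derivative is tame, and it can be approximated by a tame polynomial within any error of moderate inverse.

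Finally, a function $G$ is \textit{$\gamma$-flat} on a set $U$ if
\begin{equation}\label{eq:flat}
|G(u)-G(u')|\le\gamma\,(1+|G(u')|)\qquad\text{for all }u,u'\in U.
\end{equation}
This property passes to subsets of $U$ and to the multiples $cG$ with $|c|\le1$. If~\eqref{eq:flat} holds for a single $u'$ and $\gamma\le1/2$, then $G$ is $4\gamma$-flat.

\subsection{Constructing cells on which polynomials are flat}\label{sub:flat}

The first lemma holds for any fixed value of $R$. By an affine change of variable, it applies to any interval $I_0$ and to functions which are tame on the disc of diameter $2I_0$.

\begin{lemma}\label{lem:1d}
Let $h_1,\dots,h_p$ be tame on $\DD_2$ and let $\gamma\le1/4$, with $p$ and $1/\gamma$ polynomially bounded. In polynomial time, one can cut $[-1,1]$ into polynomially many dyadic intervals $I$ such that every $h_j$ is $\gamma$-flat on $I^*$. Their radii satisfy $Rr\le\gamma$ and have moderate inverses. The bounds on their number and on $1/r$ depend only on $p$, $\gamma$ and a bound for the $|h_j|$.
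\end{lemma}

\begin{proof}
We approximate each $h_j$ on $\DD_{3/2}$ by a polynomial of degree at most $n$, polynomially bounded, and separate the real and imaginary parts of its coefficients. After dividing $\gamma$ by a constant, it is enough to obtain~\eqref{eq:flat} for these real polynomials, with $u'$ the centre $c$ of $I$. We bisect an interval as long as $Rr>\gamma$ or one of the polynomials $h$ fails the test
$$\sum_{j\ge1}\frac{|h^{(j)}(c)|}{j!}(Rr)^j\le\gamma\,(1+|h(c)|).$$
By Cauchy's inequalities the test succeeds once $1/r$ exceeds a moderate number, so there are polynomially many generations. It also succeeds if $c$ is at distance at least $2nRr/\gamma$ from all roots of $h$. Indeed, factorising $h$, the sum is then at most $|h(c)|\big((1+\gamma/2n)^n-1\big)\le\gamma|h(c)|$. Hence $\bigO(pn^2R/\gamma)$ intervals are bisected in each generation.
\end{proof}

A \textit{cell} is a real polynomial automorphism $\Psi$ of $\C^2$ such that $\Psi$ and $\Psi^{-1}$ are tame. Its Jacobian determinant is a constant, which is moderate and has moderate inverse. Its \textit{centre} is $\Psi(0)$ and its \textit{core} is $\Psi(\Q_1)$.

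\begin{lemma}\label{lem:2d}
Let $G_1,G_2$ be real tame polynomials in $(x,z)$ and let $\gamma\in(0,1/4]$ be fixed. In polynomial time, one can compute polynomially many cells of the form
\begin{equation}\label{eq:cell}
\Psi(s,y)=\big(x_0+rs,\ \xi(s)+\rho y\big),\qquad 0<r,\rho\le1,
\end{equation}
with centres in $\Q_{2+\gamma}$, whose cores cover $\Q_2$. For each of them, the set $\Psi(\DD_R^2)$ has diameter at most $\gamma$, and $G_1$ and $G_2$ are $\gamma$-flat on it.
\end{lemma}

\begin{proof}
We construct polynomially many candidates, such that each point of $\Q_2$ lies in the core of a candidate having the stated properties with $(2R,\gamma/100)$ instead of $(R,\gamma)$. This is enough. We keep the candidates centred in $\Q_{2+\gamma}$ for which the moduli of the non-constant coefficients of $G_j\circ\Psi(R\,\cdot)$ and of $\Psi(R\,\cdot)$ have sums at most $\frac\gamma4(1+|G_j(\Psi(0))|)$ and $\frac\gamma4$ respectively. This test implies the conclusion, and the good candidates pass it by Cauchy's inequalities.

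Let $n$ be an even integer larger than the degrees of the $G_j$, and let $\theta$ be a small multiple of $\gamma/n$. In this proof Lemma~\ref{lem:1d} is used with the constants $2R$ and $\theta$. Set
$$H_0=z+i,\qquad H_j=G_j+i\big(1+\theta(z/4)^n\big),\quad j=1,2.$$
These polynomials have constant leading coefficients in $z$, and modulus at least $1$ at real points. Let $W(x,z)$ be the square-free part of the product of the $H_j$ and their conjugates, normalised to be monic in $z$. Let $\Delta(x)\not\equiv0$ be its discriminant. Both are tame, and are computed in polynomial time by subresultants~\cite[Chapter~8]{BPR06}. The roots $\zeta_l(x)$ of $W(x,\cdot)$ are moderate for $|x|\le3$. As $|H_j|\ge1$ on $\Q_2$ and $\partial_zH_j$ is moderate, there is $\nu>0$ with moderate inverse such that
$$|z-\zeta_l(x)|\ge\nu\qquad\text{for all }(x,z)\in\Q_2\text{ and all }l.$$

Choose $r_0\le\theta/2R$, with moderate inverse, such that $|G_j(x,z)-G_j(c,z)|\le\theta$ whenever $|c|\le2$, $|x-c|\le2Rr_0$ and $|z|\le4$. We bisect $[-2,2]$ until each interval $[c-r,c+r]$ either has $r\le r_0$, or satisfies
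$$r\le\tfrac14\qquad\text{and}\qquad\sum_{j\ge1}\frac{|\Delta^{(j)}(c)|}{j!}(4r)^j<\tfrac12|\Delta(c)|.$$
As in the previous proof, this yields polynomially many intervals. Over an interval with $r\le r_0$, Lemma~\ref{lem:1d} applied to the $G_j(c,\cdot)$ provides suitable rectangles.

Over the other intervals $\Delta$ has no zero in $D(c,4r)$, so the $\zeta_l$ are distinct holomorphic functions there. Their values at $c$ are computable in polynomial time~\cite{Pan02}, and their Taylor coefficients follow by substituting a series into $W=0$. The only divisor in this recursion is $\partial_zW(c,\zeta_l(c))$. It has moderate inverse, because $\Delta(c)$ is a non-zero rational number of polynomially bounded length. We thus obtain tame polynomials $p_l$ with $|p_l-\zeta_l|\le\theta\nu$ on $D(c,2r)$. Let $\xi_k$ be the polynomial whose coefficients are the real parts of those of $p_k$.

We cut $[c-r,c+r]$ by applying Lemma~\ref{lem:1d} to all the functions $\xi_k$ and $(\xi_k-p_l)/\nu$. We cut $[-8,8]$ by applying it to $w\mapsto w/\nu$. The candidates are the cells whose cores are
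$$\{x\in I,\ z-\xi_k(x)\in I'\},$$
where $k$ is any index and $I$, $I'$ are intervals of these two subdivisions.

Let $u_*=(x_*,z_*)\in\Q_2$ with $|x_*-c|\le r$. Put $d_l=|z_*-\zeta_l(x_*)|\ge\nu$, and choose $k$ which minimises $d_k$. Since $-i$ is one of the roots, $d_k\le\sqrt5$. The number $w_*=z_*-\xi_k(x_*)$ satisfies $|w_*|\le2d_k$, so $u_*$ lies in the core of a candidate $\Psi$ with this index $k$. Moreover $|(\xi_k-p_l)(x_*)|\le4d_l$ for every $l$. On $\Psi(\DD_{2R}^2)$ we write
$$z-\zeta_l(x)=\big(z-\xi_k(x)\big)+(\xi_k-p_l)(x)+(p_l-\zeta_l)(x).$$
The three terms differ from their values at $u_*$ by at most $3\theta d_l$, $5\theta d_l$ and $2\theta d_l$. Each factor $z-\zeta_l(x)$ is thus constant up to a relative error $10\theta$, whence $H_j=H_j(u_*)(1+\bigO(n\theta))$. The flatness of $\xi_k$ and the bound $|\xi_k(x_*)|\le7$ show that the set has diameter $\bigO(\theta)$. In particular $|H_j-G_j-i|\le\theta$ on it, and $G_j$ is $\bigO(n\theta)$-flat.
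\end{proof}

\subsection{A decomposition into regular and slow cells}\label{sub:dec}

The slope $F_2/F_1$ of the orbits is modified by a change of variable $z\mapsto z-\xi(x)$, but its derivative with respect to $z$ is not. This is why a single application of Lemma~\ref{lem:2d} resolves degeneracies of every order.

\begin{theorem}\label{thm:cells}
Let $\sigma\in(0,1]$ be a dyadic number with $\bigO(\ell)$ digits. In polynomial time, one can compute $t_0\in(0,1]$ with moderate inverse, and polynomially many cells whose cores cover $\{u\in\Q_2:\ |F(u)|\ge2\sigma\}$. For each of them, $\Psi(\DD_{10}^2)$ has diameter at most $1/10$ and lies within $1/10$ of $\Q_2$. Each cell is of one of two types.
\begin{enumerate}[(i)]
\item \emph{Regular cell.} In the coordinates $(s,y)$ the equation reads $\dot s=\alpha(s,y)$, $\D y/\D s=g(s,y)$. The functions $\alpha$, $1/\alpha$ and $g$ are rational and tame on $\DD_{10}^2$, with $|g|\le1/100$, and $\alpha>0$ at real points.
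\item \emph{Slow cell.} There is a function $\alpha(s)$, positive for real $s$ and with $1/\alpha$ tame on $\DD_{10}$, with the following property. For $(s_0,y_0)\in\Q_{3/2}$, consider the path which jumps from $\Psi(s_0,y_0)$ to $\Psi(s_0,0)$, then follows the arc $\Psi(s,0)$ with $\dot s=\alpha(s)$ until $s=2$. This \emph{slow passage} lasts at least $t_0$, and its total defect is at most $\sigma t_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Exchanging $x$ and $z$ if necessary, it is enough to cover the set $\{|F_1|\ge\sigma\}$. We first reduce to an almost linear equation, and then distinguish three cases.

Let $S=F_1\partial_zF_2-F_2\partial_zF_1$. We apply Lemma~\ref{lem:2d} to $F_1/\sigma$ and $S/\sigma^2$, with a small absolute constant $\gamma$, and keep the cells at whose centre $|F_1|\ge\sigma/2$. On $\Psi(\DD_R^2)$ the function $F_1$ is then constant up to a relative error $\bigO(\gamma)$, and $\partial_z(F_2/F_1)=S/F_1^2$ is $\bigO(\gamma)$-flat. In the coordinates~\eqref{eq:cell},
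$$\dot s=\alpha=\frac{F_1}{r},\qquad\frac{\D y}{\D s}=g=\frac1\rho\Big(r\frac{F_2}{F_1}-\xi'(s)\Big),\qquad\partial_yg=r\,\frac{S}{F_1^2}.$$
Hence $\partial_yg$ is $\bigO(\gamma)$-flat. We cut the range of $s$ by applying Lemma~\ref{lem:1d} to $g(\cdot,0)$, and rescale each interval to $[-1,1]$. This multiplies $g$ by a factor at most $1$, which preserves flatness. In each new cell, set $\beta=g(0,0)$, $\lambda=\partial_yg(0,0)$ and $\Gamma=1+|\beta|+|\lambda|$. For $\gamma$ small enough we get, on $\DD_R^2$,
\begin{equation}\label{eq:normal}
g=\beta+\lambda y+e(s,y),\qquad|e|\le\frac{\Gamma}{1000},\qquad|\partial_ye|\le\frac{1+|\lambda|}{1000}.
\end{equation}
Here $\Gamma$, $\alpha$ and $1/\alpha$ are moderate. Here and below we reverse the first coordinate when needed, so that $\alpha>0$ at real points. We choose $t_0\le1$ such that $|\alpha|\le1/2t_0$ in all these cells, and set $\eta=\sigma t_0/10$. We then choose a polynomially bounded integer $k\ge1000$ such that $2^{-k}\Gamma\le\eta$ in all of them.

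\medskip\noindent\textit{Case 1: $\Gamma\le100k$.} Then $|g|\le2R\Gamma=\bigO(k)$. Cutting the range of $s$ into $\bigO(k)$ equal parts gives regular cells.

\medskip\noindent\textit{Case 2: $\Gamma>100k$ and $|\beta|\ge20|\lambda|$.} On $\DD_{10}^2$ we have $|g|\ge|\beta|/2-\Gamma/1000\ge100$. Exchanging $s$ and $y$ gives a regular cell.

\medskip\noindent\textit{Case 3: $\Gamma>100k$ and $|\beta|<20|\lambda|$.} Then $|\lambda|\ge4k$, $\Gamma\le22|\lambda|$, and $y_*=-\beta/\lambda$ satisfies $|y_*|<20$. We equip power series in $s$ with the submultiplicative norm $\|\sum p_js^j\|=\sum|p_j|20^j$, and denote by $\pi_k$ the truncation at degree $k$. Consider the map
$$h\longmapsto y_*+\lambda^{-1}\pi_k\big(h'-e(\cdot,h)\big)$$
on the real polynomials of degree at most $k$ such that $\|h-y_*\|\le1$. On polynomials of degree at most $k$, differentiation has norm at most $k/20$. Expanding $e$ in a double series and using~\eqref{eq:normal}, we find
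$$\|e(\cdot,h)\|\le\frac{\Gamma}{500}\le\frac{|\lambda|}{20},\qquad\|\partial_ye(\cdot,h)\|\le\frac{|\lambda|}{20}.$$
The map is therefore a contraction of ratio at most $1/10$, with values in the ball $\|h-y_*\|\le1/10$. Its fixed point satisfies $h'-g(\cdot,h)=(\pi_k-\id)\,e(\cdot,h)$, which is bounded by $2^{-k}\Gamma/500$ on $\DD_{10}$. Polynomially many iterations, with rounding, thus give a real tame polynomial $h$ such that
$$\|h-y_*\|\le1,\qquad|h'-g(\cdot,h)|\le\eta\quad\text{on }\DD_{10}.$$

Set $w=y-h(s)$. The core lies in $\{|s|\le1,\ |w|\le22\}$, and
$$\Big|\frac{\D w}{\D s}-\lambda w\Big|\le\frac{|\lambda w|}{100}+\eta\qquad\text{for }|s|\le10,\ |w|\le50.$$
We cover $\{\eta\le|w|\le22\}$ by polynomially many intervals with centres $w_0$ in this set and radii $|w_0|/40$. For $|w-w_0|\le|w_0|/4$ we have $|\D w/\D s|\ge|\lambda w_0|/2$. The coordinates $\big(40(w-w_0)/w_0,\ s\big)$ therefore define a regular cell, with slope at most $1/(20|\lambda|)$.

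The remaining strip $|w|\le\eta$ is the core of the cell with coordinates $(s,w/\eta)$. We claim that it is a slow cell, with speed $\alpha(s,h(s))$. A passage covers an $s$-interval of length between $1/2$ and $7/2$, so it lasts at least $t_0$. Its jump is at most $2\eta$. Along the arc, its defect is $\rho\int|h'-g(\cdot,h)|\,\D s\le4\eta$. The total is less than $\sigma t_0$.

In all three cases the new set $\Psi(\DD_{10}^2)$ is contained in a set $\Psi(\DD_R^2)$ of Lemma~\ref{lem:2d}, which gives the bounds on its size and position.
\end{proof}

\section{The numerical method}\label{sec:method}

From now on $\sigma$ is a sufficiently small dyadic multiple of $\delta/(LT)$, and the cells are those of Theorem~\ref{thm:cells}. In Subsection~\ref{sub:gates} the flow is reduced to a map of intervals with few branches. Subsection~\ref{sub:multi} shows how to skip revolutions, and Subsection~\ref{sub:cost} defines the method and bounds its cost.

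\subsection{Definition and properties of the transition maps}\label{sub:gates}

Let $N$ be the number of regular cells. The \textit{gate} of a regular cell $\Psi$ is the arc $\Psi(2,y)$, $y\in[-3,3]$, and we call $y$ the \textit{ordinate}. Gates are transverse to $F$. By the monotonicity lemma of Poincar\'e--Bendixson theory~\cite[Chapter~11]{HS74}, the successive ordinates at which an exact solution meets a gate form a monotone sequence. We use this in the following form.
\begin{itemize}
\item[(M)] \textit{If an exact solution meets an interval of a gate, and later meets that gate outside the interval, then it never meets the interval again.}
\end{itemize}

For $(s,y)\in\DD_{3/2}^2$, the solution of $\D y/\D s=g$ through $(s,y)$ is holomorphic on $D(s,8)$ and moves by at most $8/100$. Let $Y(s,y)$ be its value at $2$, and let $\Theta(s,y)$ be the integral of $1/\alpha$ along it, from $s$ to $2$. As $|2-s|\le7/2$, both are computed by a geometrically convergent Taylor series, so they are tame. At real points they give an ordinate, in $[-2,2]$, and a time at which the exact solution reaches the gate. This time is at least some $t_1\in(0,1]$ with moderate inverse.

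On each gate we cut $[-2,2]$ by Lemma~\ref{lem:1d}, with $\gamma=1/10$. The functions used are the restrictions to the gate of the components of $F/\sigma$, and of $\tilde\Psi^{-1}$ for all cells $\tilde\Psi$. The centre of each resulting interval $J$ falls into at least one of the following cases, and we select one.
\begin{enumerate}[(a)]
\item It lies outside $\Q_2$. Then the whole gate lies outside $\Q_{19/10}$.
\item It is a point where $|F|<2\sigma$. Then $|F|\le3\sigma$ on $J^*$.
\item It lies in the core of a slow cell $\tilde\Psi$.
\item It lies in the core of a regular cell $\tilde\Psi$.
\end{enumerate}
In the last two cases, flatness shows that $\Psi(2,\cdot)$ maps $J^*$ into $\tilde\Psi(\DD_{6/5}^2)$. In case (d), with tildes denoting the objects attached to $\tilde\Psi$, we define the \textit{transition}
$$(f,\tau)=(\tilde Y,\tilde\Theta)\circ\tilde\Psi^{-1}\circ\Psi(2,\cdot).$$
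It is tame on $J^*$, and it describes the exact flow at real points. Since $\D\tilde Y=\partial_y\tilde Y\,(\D y-\tilde g\,\D s)$, computing $\det(F,\partial_y\Psi)$ in both systems of coordinates gives
$$f'=\partial_y\tilde Y\cdot\frac{\alpha\det\Psi'}{\tilde\alpha\det\tilde\Psi'}.$$
The factor $\partial_y\tilde Y=\exp\int\partial_y\tilde g\,\D s$ has modulus between $1/2$ and $2$, so $1/f'$ is moderate. We apply Lemma~\ref{lem:1d} once more, on $J$, to a multiple of $f'$ whose modulus exceeds $1$. This cuts $J$ into intervals, still denoted by $J$, such that
\begin{equation}\label{eq:dist}
\Big|\frac{f'(y)}{f'(y')}-1\Big|\le\frac1{50N}\qquad\text{for all }y,y'\in J^*.
\end{equation}
The intervals obtained in this way are called \textit{pieces}. Those of type (d) are \textit{active} and the others are \textit{terminal}. There are polynomially many pieces, and their radii have moderate inverses.

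\subsection{Skipping revolutions}\label{sub:multi}

\begin{lemma}\label{lem:multi}
Let $I$ be an interval of centre $c$ and radius $r\le1$, and let $d$ be a rational number, with $1/r$ and $1/|d|$ moderate. Let $\Pi$ and $\tau$ be tame on $I^*$ and real at real points, with $|\Pi(y)-y-d|\le|d|/10$ on $I^*$. Set $M=\lceil5r/|d|\rceil$. For $y\in2I$, the iterates $y_j=\Pi^j(y)$ are defined for $j\le M$, and $y_M\notin2I$. For every $M'\le M$, the quantities $y_{M'}$ and $\sum_{j<M'}\tau(y_j)$ have moderate derivatives with respect to $y$, and can be computed to $n$ digits in $(n+\ell)^{\bigO(1)}$ operations.
\end{lemma}

\begin{proof}
For $j<M$ we have $|y_j-c|\le2r+1.1\,j|d|\le8r$. Also $|y_M-y|\ge0.9\,M|d|>4r$, so $y_M\notin 2I$. If $|d|>r$, then $M\le5$ and the rest is clear. Assume $|d|\le r$, so that $M|d|\le6r$. Cauchy's inequality gives $|\Pi'(y_j)-1|\le|d|/r$. Hence $|\partial y_j/\partial y|\le e^6$, and the derivative bounds follow because $M$ is moderate.

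Both quantities are obtained from sums $\sum_{j<M'}\phi(y_j)$, with $\phi=\Pi-\id$ or $\phi=\tau$. Let $B$ bound $\phi$ on $I^*$, and let $k$ be such that $MB\,2^{-k}\le2^{-n-1}$. If $M\le k$ we iterate directly. Otherwise $k|d|\le6r$, and the number $s=Rr/2k$ satisfies $1.1|d|\le s/2$. Set $\nabla\phi=\phi\circ\Pi-\phi$. For $s\le\rho\le Rr$, Cauchy's inequality yields
$$\sup_{D(c,\rho-s)}|\nabla\phi|\le\frac{2.2\,|d|}{s}\sup_{D(c,\rho)}|\phi|.$$
Applying this $k$ times, we get $|\nabla^k\phi|\le B\,(4.4\,k|d|/Rr)^k$ on $D(c,Rr/2)$. Now $\nabla^i\phi(y_j)$ is the $i$-th forward difference of the sequence $\phi(y_j)$. Newton's formula and the inequality $\binom M{k+1}\le M(eM/k)^k$ give
$$\Big|\sum_{j<M'}\phi(y_j)-\sum_{i<k}\binom{M'}{i+1}\nabla^i\phi(y)\Big|\le\binom M{k+1}\max_{j<M}|\nabla^k\phi(y_j)|\le MB\Big(\frac{4.4\,e\,M|d|}{Rr}\Big)^k.$$
The last term is at most $MB\,2^{-k}$. The second sum on the left involves only $y_0,\dots,y_{k-1}$, and $\bigO(k\log M)$ additional digits absorb its rounding errors.
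\end{proof}

\subsection{Cost and accuracy of the method}\label{sub:cost}

Let $L_1$ be a moderate Lipschitz constant for the parametrisations of the gates, and set $\eta'=\sigma t_1/2L_1$. A \textit{run} follows the \textit{exact} solution issued from a rational point, keeping track of its ordinates and of the time with a working precision of $n$ digits. The starting point is first placed in one of the cases (a)--(d). In cases (a)--(c) the run ends at once. In case (d) we move to a gate with $(Y,\Theta)$, and repeat the following \textit{phase}. All decisions are taken on the computed ordinates.

\begin{enumerate}
\item \textit{Finding a loop.} Apply the transition of the current piece, until a terminal piece is reached, which ends the run, or until some gate is visited for the second time in this phase. In the latter case we have gone through a loop of active pieces $J_0,\dots,J_{p-1}$, with $p\le N$, radii $r_j$ and maps $f_j$, and we are back on the gate of $J_0$. Let $y^0$ be the ordinate computed at the first of the two visits. Let $\mu_j$ be, to within one per cent, the product of the $|f_i'|$, $i<j$, taken at the centres of the $J_i$. Set
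$$\varrho=\min_{j<p}\frac{r_j}{\mu_j},\qquad\Pi=f_{p-1}\circ\dots\circ f_0,\qquad V=[y^0-10\varrho,\ y^0+10\varrho],$$
and let $\tau$ be the duration of the loop, as a function of the initial ordinate.

\item \textit{Repeating the loop.} Cut $V$ by applying Lemma~\ref{lem:1d} to $(\Pi-\id)/\eta'$, with $\gamma=1/100$. While the ordinate lies in $V$, do the following. Let $I$ be the interval containing it, $c$ the centre of $I$, and $d$ a rational number within $\eta'/100$ of $\Pi(c)-c$. If $|d|\le\eta'$, the run ends and is said to \textit{close}. Otherwise, advance by $M$ revolutions with Lemma~\ref{lem:multi}.

\item \textit{Leaving the loop.} For $j=0,1,\dots$, apply $f_j$ if the ordinate lies in $3J_j$, and end the phase otherwise.
\end{enumerate}
A \textit{move} is a single transition, or one application of Lemma~\ref{lem:multi}.

\begin{lemma}\label{lem:run}
There are a number $r_{\min}>0$ with moderate inverse and a polynomially bounded $N_1$, both independent of the working precision, with the following property. As long as the errors on the ordinates are smaller than $r_{\min}$, the steps above are well defined and a run makes at most $N_1$ moves. If the run closes, then $|\Pi(y)-y|\le2\eta'$ at the exact ordinate $y$.
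\end{lemma}

\begin{proof}
The numbers $\mu_j$ are moderate, and so are $1/\varrho$ and the values of $(\Pi-\id)/\eta'$, with bounds which do not depend on the loop or on $n$. By the last assertion of Lemma~\ref{lem:1d}, we may take $r_{\min}$ smaller than $\varrho$ and than the radii of all pieces and of all intervals $I$. When a computed ordinate lies in a piece $J$ or in an interval $I$, the exact one then lies in $2J$ or $2I$.

Let $\bar y^0$ be the exact ordinate corresponding to $y^0$. Its successive images lie in the intervals $2J_j$. By~\eqref{eq:dist} and induction on $j<p$, the map $f_{j-1}\circ\dots\circ f_0$ has a derivative of modulus between $0.9\mu_j$ and $1.1\mu_j$ on $D(\bar y^0,21\varrho)$. As $\mu_j\varrho\le r_j$, it sends this disc to within $26r_j$ of the centre of $J_j$, hence well inside $J_j^*$. Thus $\Pi$ and $\tau$ are defined on $D(y^0,20\varrho)$, and describe the exact flow at its real points. They are tame, since at most $N$ tame maps with moderate derivatives are composed.

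In Step~2, flatness gives $|\Pi-\id-d|\le(2.01\,\eta'+|d|)/100$ on $I^*$. If $|d|\le\eta'$, this implies the last assertion of the lemma. Otherwise Lemma~\ref{lem:multi} applies, and the exact solution is carried from $2I$ to a point of the same gate outside $2I$. By (M), the interval $I$ is never used again. Step~2 therefore takes polynomially many moves.

We claim that Step~3 stops at some index $j<p$. If not, the exact ordinates would lie in $4J_j$ for all $j<p$, whereas in Step~1 they lay in $2J_j$. Let $\bar y$ be the exact ordinate at the start of Step~3. The mean value theorem on the intervals $4J_i$ and~\eqref{eq:dist} would give $0.9\mu_j|\bar y-\bar y^0|\le6r_j$ for all $j<p$, that is $|\bar y-\bar y^0|\le7\varrho$. But the computed ordinate has left $V$, so $|\bar y-\bar y^0|\ge8\varrho$. This proves the claim.

At that index $j$, the exact solution meets the gate of $J_j$ outside $2J_j$, having met $2J_j$ before. By (M), the piece $J_j$ belongs to no later loop of the run. The number of completed phases is thus at most the number of pieces.
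\end{proof}

\begin{theorem}\label{thm:main}
There are an absolute constant $C$ and an algorithm with the following property. Under Assumption~\ref{ass}, it performs at most $\ell^C$ bit operations and returns a time $t_*\in[0,T]$ and a point $u_*$. There is a $\delta$-solution $v:[0,t_*]\to\Q_3$ of~\eqref{eq:ivp} such that
$$|v(t_*)-u_*|\le\delta,$$
and $t_*=T$ unless $v(t_*)\notin\Q_{3/2}$.
\end{theorem}

\begin{proof}
We define a chain, then bound its total defect, and finally choose the working precision.

The chain starts with a run from $u_0$. What follows a run depends on how it ends.
\begin{itemize}
\item In case (a) we stop, and return the current time and point.
\item In case (b) the chain remains constant until time $T$.
\item In case (c) the chain makes a slow passage, which ends at the rational point $\tilde\Psi(2,0)$. A new run starts from there, unless one has already started from this point. In that event the chain is continued periodically.
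\item If the run closes at the exact ordinate $y$, the chain is continued periodically, by jumping from $\Pi(y)$ back to $y$ after each revolution.
\end{itemize}
In the two periodic cases, we skip as many whole periods as fit in the remaining time, and go through the computations of one period again. The number of runs exceeds the number of slow cells by at most one. By Lemma~\ref{lem:run}, the total number $N_2$ of moves and slow passages that are actually computed is polynomially bounded, independently of $n$.

The computation is interrupted as soon as the clock would exceed $T$. If this happens in an application of Lemma~\ref{lem:multi}, we find the last complete revolution by bisection on $M'$, and then apply the transitions one at a time. In the last transition or slow passage, the time is a tame increasing function of $s$, and we reach $T$ by bisection on $s$.

During a run the chain is an exact solution. There are at most $1+T/t_0$ slow passages, which contribute at most $2\sigma T$ to the total defect. There are at most $T/t_1$ closing jumps, each of size at most $2L_1\eta'=\sigma t_1$, which contribute at most $\sigma T$. A final constant part contributes at most $3\sigma T$. Thus $\mathcal D\le6\sigma T$.

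In each move, the new ordinate and the elapsed time are functions of the old ordinate. They have moderate derivatives on an interval containing both its exact and its computed value. The same holds for the duration of a slow passage. By induction on the moves, all errors are at most $\Lambda^{N_2}2^{-n}$, where $\Lambda$ is moderate and independent of $n$, provided this bound is less than $r_{\min}$. Skipping periods multiplies the error on the clock by at most $1+T/\min(t_0,t_1)$. A polynomially bounded $n$ therefore ensures the hypothesis of Lemma~\ref{lem:run}, and makes the final errors on time and position smaller than $\sigma/L$. Each move then costs $\ell^{\bigO(1)}$ operations.

If the chain ends slightly before $t_*$, we extend it by a constant. The path~\eqref{eq:smooth}, restricted to $[0,t_*]$, is the required $\delta$-solution, since $\sigma$ is a small multiple of $\delta/(LT)$.
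\end{proof}

\begin{remark}\label{rem:analytic}
Suppose that $F$ is holomorphic and bounded by $K$ on a fixed complex neighbourhood of $\Q_3$, and that it can be evaluated in polynomial time. Its Chebyshev interpolant of degree $\bigO(\log(K/\delta))$ is within $\delta$ of $F$ on $\Q_3$, and a $\delta$-solution for the interpolant is a $2\delta$-solution for $F$. Theorem~\ref{thm:main} thus holds for analytic fields, with a cost $\log(KT/\delta)^{\bigO(1)}$. The same is true in any fixed Gevrey class, where the degree required is $\log(K/\delta)^{\bigO(1)}$.
\end{remark}

\section{Application to slow-fast systems}\label{sec:appl}

In Subsection~\ref{sub:ua} we remove the remaining logarithmic dependence on $\eps$ for Problem~\eqref{eq:sf}. In Subsection~\ref{sub:vdp} we pass from the defect to the global error.

\subsection{A cost independent of the stiffness}\label{sub:ua}

For~\eqref{eq:sf}, the natural defect is a perturbation of $a$ and $b$. We consider Lipschitz paths issued from $u_0\in\Q_1$ such that, almost everywhere,
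\begin{equation}\label{eq:sfdefect}
|\dot x-a(x,z)|\le\delta,\qquad|\eps\dot z-b(x,z)|\le\delta.
\end{equation}
Nothing is assumed about the set $\{b=0\}$.

\begin{theorem}\label{thm:ua}
Let $a$ and $b$ be real analytic near $\Q_3$ and computable in polynomial time. There are a constant $C$ and an algorithm which, for all $\eps\in(0,1]$ and $\delta\in(0,1/2]$, performs at most $C\log_2(1/\delta)^C$ operations and does one of two things. Either it returns, to within $\delta$, the value at $t=1$ of a path satisfying~\eqref{eq:sfdefect}, or it reports correctly that such a path leaves $\Q_1$ before time $1$. The constant $C$ is independent of $\eps$ and $\delta$.
\end{theorem}

\begin{proof}
Let $\omega$ be a small multiple of $\delta$ and let $\eps_0=\omega^3$. For $\eps\ge\eps_0/2$ the result follows from Remark~\ref{rem:analytic}. For $\eps\le\eps_0$ we apply that remark to the field $(a,b/\eps_0)$, with tolerance $\eps_0$, and we show that the answer is also valid for $\eps$.

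Let $(x,z)$ be the $\eps_0$-solution obtained on $[0,t_*]$, and set $G(x,z)=\int_0^zb(x,z')\,\D z'$. Then
$$\eps_0\frac{\D}{\D t}G(x,z)=\eps_0\,\partial_xG\,\dot x+b\,\eps_0\dot z=b^2+\bigO(\eps_0).$$
Hence $\int b^2\,\D t=\bigO(\eps_0)$, and the set $E$ of times at which $|b|>\omega$ has measure $\bigO(\omega)$. We introduce a new time $t'$, with $\D t'/\D t=\eps/\eps_0$ on $E$ and $\D t'/\D t=c$ elsewhere. If $t_*<1$ we take $c=1$. Otherwise we take $c=1+\bigO(\omega)$ such that $t'(1)=1$.

On $E$ we have $\eps\,\D z/\D t'=\eps_0\dot z=b+\bigO(\eps_0)$. Outside $E$, both $b$ and $\eps\,\D z/\D t'$ are $\bigO(\omega)$. So $|\eps\,\D z/\D t'-b|=\bigO(\omega)$ almost everywhere. For the slow variable,
$$\int\Big|\frac{\D x}{\D t'}-a\Big|\,\D t'=\int\Big|\dot x-a\,\frac{\D t'}{\D t}\Big|\,\D t=\bigO(\omega).$$
The function $\tilde x=x(0)+\int_0^{t'}a(x,z)$ is thus within $\bigO(\omega)$ of $x$. As $a$ and $b$ are Lipschitz, $(\tilde x,z)$ satisfies~\eqref{eq:sfdefect} in the time $t'$. Its end point is within $\bigO(\omega)$ of that of $(x,z)$, which gives the result in both alternatives.
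\end{proof}

\subsection{The global error and the van der Pol equation}\label{sub:vdp}

Let $u$ be the exact solution of~\eqref{eq:ivp}, and let $U(t,s)$ be the resolvent of the linearised equation $\dot p=F'(u(t))p$.

\begin{proposition}\label{prop:global}
Under Assumption~\ref{ass}, suppose that $u$ stays in $\Q_1$, and that a number $\kappa\ge1$ is known such that $\|U(t,s)\|\le\kappa$ for $0\le s\le t\le T$. Then $u(T)$ can be computed with error at most $\delta$ in $(\ell+\log\kappa)^{\bigO(1)}$ operations.
\end{proposition}

\begin{proof}
Let $L_2$ bound $F''$ on $\Q_3$, and let $v$ be a $\delta'$-solution. By variation of constants, $p=v-u$ satisfies $|p(t)|\le\kappa\int_0^t(\delta'+L_2|p|^2)$. If $4L_2\kappa^2T^2\delta'<1$, a continuity argument gives $|p|\le2\kappa T\delta'$. We apply Theorem~\ref{thm:main} with such a $\delta'$, smaller than $\delta/(3\kappa T)$. Then $v$ stays in $\Q_{3/2}$, so that $t_*=T$, and $|u_*-u(T)|\le\delta$.
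\end{proof}

\begin{proposition}\label{prop:vdp}
Consider the van der Pol equation
$$\dot x=-z,\qquad\eps\dot z=x+z-z^3/3,$$
with fixed initial data such that $|z(0)|>1$. For all $\eps\in(0,1]$, $T\ge1$ and $\delta\in(0,1/2]$, the exact solution at time $T$ can be computed with error at most $\delta$ in $C\log_2(T/\eps\delta)^C$ operations, where $C$ is independent of $\eps$, $T$ and $\delta$.
\end{proposition}

\begin{proof}
Call a quantity \textit{controlled} if it is bounded by a fixed power of $2T/\eps$. Since $\frac{\D}{\D t}(x^2+\eps z^2)=2z^2-\frac23z^4\le\frac32$, the solution is controlled, and a controlled dilation brings it into $\Q_1$. By Proposition~\ref{prop:global}, it remains to show that $U(t,s)$ is controlled.

Set $w=x+z-z^3/3$ and $q=\operatorname{div}F=(1-z^2)/\eps$. We use the classical Dulac--Cherkas function $V=z^2-1+w^2/\eps$, for which $V(0)\ge z(0)^2-1>0$. From $\dot z=w/\eps$ and $\dot w=-z+qw$ we get
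$$\dot V=2qV+2\eps q^2\ge\max\Big(2qV,\ -\frac{V^2}{2\eps}\Big).$$
Hence $V$ stays positive, $1/V(t)\le1/V(0)+t/2\eps$, and $\exp\int_s^tq\le(V(t)/V(s))^{1/2}$ is controlled for $s\le t$. Moreover $|F|^2=z^2+w^2/\eps^2\ge V+1\ge1$ along the solution.

Write a solution of the linearised equation as $p=c_1F+c_2\nu$, where $\nu=F^\perp/|F|^2$. By Liouville's formula, $c_2=\det(F,p)$ satisfies $c_2(t)=c_2(s)\exp\int_s^tq$. Since $F(u(t))$ also solves the linearised equation, $\dot c_1=c_2\,|F|^{-2}F\cdot(F'\nu-\dot\nu)$. The coefficient of $c_2$ is controlled, and therefore so is $U(t,s)$.
\end{proof}

\section{The case of dimension three}\label{sec:three}

This last section shows that the restriction to the plane is not an artefact of the proof. The definitions of $\ell$ and of $\delta$-solutions are unchanged. We use the fact that some PSPACE-complete language is decided in polynomial space by a \textit{reversible} one-tape Turing machine, that is, one in which every configuration has at most one predecessor~\cite{Ben89,LMT00,Axe11}.

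\begin{theorem}\label{thm:hard}
There are a PSPACE-complete language and two disjoint compact sets $\mathcal K_\pm\subset\R^3$ with the following property. From a word of length $n$ one computes, in polynomial time, a polynomial field on $\R^3$ and data $u_0,T,\delta$ with $\ell=n^{\bigO(1)}$. Every $\delta$-solution stays in $[-1,1]^3$ up to time $T$. At that time it lies in $\mathcal K_+$ if the word belongs to the language, and in $\mathcal K_-$ otherwise. Consequently, Theorem~\ref{thm:main} fails in dimension three unless $\mathrm P=\mathrm{PSPACE}$.
\end{theorem}

\begin{proof}
We encode the machine as a planar map, following~\cite{Moo91}, then suspend this map, and finally check that the simulation is robust.

Let the alphabet be $\{0,\dots,k-1\}$ and set $B=2k+1$. To the states $q$ we assign disjoint squares $o_q+[0,1]^2$. The configuration with state $q$ and tape $(a_j)_{j\in\mathbb Z}$, the head being on $a_0$, is represented by the point
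$$o_q+\Big(\sum_{j\ge0}(2a_j+1)B^{-j-1},\ \sum_{j\ge1}(2a_{-j}+1)B^{-j}\Big).$$
The values of $(q,a_{-1},a_0)$ define pairwise disjoint closed rectangles, and all configurations lie at a fixed positive distance from their boundaries. If $q$ is not a halting state, one step of the machine acts on such a rectangle as an affine map. Its linear part is $\mathrm{Diag}(B^e,B^{-e})$, where $e\in\{-1,0,1\}$ is the displacement of the head. By reversibility, the image rectangles are pairwise disjoint.

Let $H_\pm$ be the squares of the accepting and rejecting states. We add two further squares $U_\pm$, and send $H_\pm$ and $U_\pm$, by homotheties of ratio $1/4$, onto two disjoint squares in the interior of $U_\pm$. Altogether we have finitely many affine maps $A_i$ with positive diagonal linear parts, defined on disjoint rectangles $P_i$ and with disjoint images.

Each $A_i$ can be joined to the identity by a path of affine maps $A_i(\vartheta)$, $0\le\vartheta\le1$, such that the rectangles $A_i(\vartheta)P_i$ remain disjoint. To do so, shrink all rectangles, move them one at a time along polygonal lines (through intermediate positions if needed), and expand them. We reparametrise these paths by a Gevrey function which is stationary to infinite order at the break points and end points. Let $\chi_i$ be a Gevrey cut-off function, equal to $1$ on $P_i$ and supported in a slightly larger rectangle, and set
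$$X(\vartheta,p)=\sum_i\chi_i\big(A_i(\vartheta)^{-1}p\big)\,\big(\partial_\vartheta A_i\big)(\vartheta)\big(A_i(\vartheta)^{-1}p\big).$$
Taking $2\pi\vartheta$ as an angle, we place the field $(1,X)$ on a solid torus inside $(-1,1)^3$ and cut it off. This gives a fixed Gevrey field $F_\infty$. It is built from elementary functions and $\exp(-1/x)$, so it is computable in polynomial time. We let $\mathcal K_\pm$ be the tubes swept by $U_\pm$ during one revolution.

On a word of length $n$, the machine uses space $S=n^{\bigO(1)}$ and halts within $M=2^{\bigO(S)}$ steps. Let $u_0$ represent the initial configuration at $\vartheta=0$. Set $T=M+3$ and $\delta=2^{-CS}$ with $C$ large. Let $F$ be a rounded Chebyshev interpolant of $F_\infty$ on $[-1,1]^3$, with error at most $\delta$. It has degree $n^{\bigO(1)}$ and is computed in polynomial time.

A $\delta$-solution for $F$ is a $2\delta$-solution for $F_\infty$. While it lies in the tube swept by $P_i$, it satisfies $\dot\vartheta=1+\bigO(\delta)$, and $A_i(\vartheta)^{-1}p$ varies at a rate $\bigO(\delta)$. One revolution thus acts as $A_i$, up to an error $\bigO(\delta)$. Over any stretch of the computation, the product of the linear parts is $\mathrm{Diag}(B^e,B^{-e})$ with $|e|\le S$, possibly followed by contractions. The error accumulated up to time $T$ is therefore $\bigO(TB^S\delta)$. For $C$ large it is smaller than the distance from the exact orbit to the boundaries of the rectangles, so by induction the path never leaves the correct tubes. At time $T$ it has completed at least $M+2$ revolutions, and lies in $\mathcal K_+$ or $\mathcal K_-$ according to the answer of the machine.
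\end{proof}

\begin{remark}
Rescaling time turns this problem into $\dot u=F(u)/\eps$ on $[0,1]$, with $\eps=1/T$. The exact solution is a $\delta$-solution, so the hardness also holds for the global error. From dimension three on, and unless $\mathrm P=\mathrm{PSPACE}$, a cost polynomial in $\log(1/\eps)$ thus requires some hypothesis on the fast dynamics, such as the one made in~\cite{CLT20}.
\end{remark}

\end{document}
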